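# Rectification of higher cyclic operads with self-dual colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hackney, Robertson and Yau that Segal cyclic operads and one-coloured simplicial cyclic operads have the same homotopy theory. We then treat arbitrary colours. Segal presheaves on their tree category $\Xi$ are identified with cyclic $\infty$-operads carrying a family of Hermitian colours which reaches every colour. Simplicial cyclic operads with self-dual colours, taken up to unitary Dwyer–Kan equivalence, present exactly the unitarily complete ones.

## 1. Introduction

A cyclic operad [GK95] is an operad whose inputs and output may be interchanged. Hackney, Robertson and Yau [HRY19] introduced a category $\Xi$ of unrooted trees and showed that coloured cyclic operads are the presheaves of sets on $\Xi$ satisfying the Segal condition. They constructed a model category of one-coloured *Segal cyclic operads* and conjectured that it is Quillen equivalent to simplicial cyclic operads [HRY19, §8]. In this paper we prove that conjecture and determine what replaces it when the colours vary.

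The rooted analogues are due to Bergner–Hackney [BH14] and Cisinski–Moerdijk [CM13]. For cyclic operads whose colours carry an involution, there is a Dwyer–Kan model structure [DCH21], which Doherty and Hackney [DH25] compare with complete Segal presheaves on a second tree category $\Upsilon$. In [HRY19] every colour is strictly self-dual. This is additional structure, in the same way as a dagger category has more structure than a category with an anti-involution [SS24, Fer+24]. The case of linear trees, that is, of dagger $(\infty,1)$-categories, is treated by Akasaka [Aka26].

### Definitions

The categories $\Xi$ and $\Upsilon$ have the same objects. The tree $\eta$ with one edge and no vertex has automorphism group $C_2$ in $\Upsilon$, and is rigid in $\Xi$. We write $\mathrm{Seg}(\Xi)$ and $\mathrm{Seg}(\Upsilon)$ for the $\infty$-categories of Segal presheaves of anima, $X_\eta$ for the anima of colours of $X$, and $\mathrm{Seg}(\Xi)_C$ for the fibre of $X\mapsto X_\eta$ over $C$.

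A *cyclic $\infty$-operad* is a complete Segal presheaf $P$ on $\Upsilon$. Its anima of *Hermitian colours* is $\mathrm{Herm}(P):=(P_\eta)^{hC_2}$, with forgetful map $\epsilon:\mathrm{Herm}(P)\to P_\eta$. A pair $(P,\ i:A\to\mathrm{Herm}(P))$ is called

- *flagged* if $\epsilon i$ is surjective;
- *univalent* if it is flagged and $i$ is a monomorphism.

These pairs form $\infty$-categories $\mathrm{Cyc}^{\dagger}_\infty\subseteq\mathrm{Cyc}^{\mathrm{fl},\dagger}_\infty$, the smaller one consisting of the univalent pairs.

### The main theorems

Let $\mathrm{sCyc}$ be the category of simplicial cyclic operads with self-dual colours, and let $\mathrm{sCyc}_C$ be its fibre over a set of colours $C$. Let $W_C$ be the class of morphisms in $\mathrm{sCyc}_C$ which are weak equivalences on all simplicial sets of operations.

**Theorem A** (Theorem 3.3.3 and Corollary 3.3.4). *For every set $C$, the nerve induces an equivalence*
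$$\mathrm{sCyc}_C[W_C^{-1}]\simeq\mathrm{Seg}(\Xi)_C.$$
*In particular, the nerve from one-coloured simplicial cyclic operads to Segal cyclic operads is a right Quillen equivalence.*

To let the colours vary, we give an explicit completion of Segal presheaves on $\Upsilon$ (Theorem 4.2.1). It leads to a description of all Segal presheaves on $\Xi$. Let $\mathrm{Seg}^u(\Xi)$ consist of the *unitarily complete* ones, which are those local for the inclusion of a colour into the walking unitary.

**Theorem B** (Theorem 5.1.1 and Proposition 5.2.2). *There are compatible equivalences*
$$\mathrm{Seg}(\Xi)\simeq\mathrm{Cyc}^{\mathrm{fl},\dagger}_\infty\qquad\text{and}\qquad\mathrm{Seg}^u(\Xi)\simeq\mathrm{Cyc}^{\dagger}_\infty .$$

Let $W$ be the class of *unitary Dwyer–Kan equivalences*: the fully faithful morphisms which reach every colour up to unitary equivalence.

**Theorem C** (Theorem 6.1.1). *The nerve, followed by unitary completion, induces an equivalence*
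$$\mathrm{sCyc}[W^{-1}]\simeq\mathrm{Cyc}^{\dagger}_\infty .$$

We also obtain the exact obstruction to making the colours of a cyclic $\infty$-operad strictly self-dual.

**Theorem D** (Corollary 6.2.1). *A cyclic $\infty$-operad $P$ is the completion of a simplicial cyclic operad with self-dual colours if and only if $\epsilon:\mathrm{Herm}(P)\to P_\eta$ is surjective.*

No fixed truncation of $P$ detects this condition (Example 6.2.2).

### Organization

- Section 2 introduces $\Upsilon$ and $\Xi$ and compares their active morphisms.
- Section 3 computes free Segal presheaves and proves Theorem A.
- Section 4 constructs the completion by means of marked trees.
- Section 5 proves Theorem B and characterizes the unitary Dwyer–Kan equivalences.
- Section 6 proves Theorems C and D.

### Notation

- $\mathrm{An}$ is the $\infty$-category of anima. Presheaves take values in $\mathrm{An}$ unless stated otherwise.
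- A map of anima, or of $C_2$-anima, is *surjective* if it is surjective on $\pi_0$ of the underlying anima.
- $\mathrm{triv}:\mathrm{An}\to\mathrm{Fun}(BC_2,\mathrm{An})$ gives an anima the trivial action. Its right adjoint is $(-)^{hC_2}$.
- $\mathcal C[W^{-1}]$ denotes $\infty$-categorical localization.

## 2. Two categories of trees

This section contains the combinatorics. Its main point is that the quotient functor $\Upsilon\to\Xi$ does not change the groupoid of active morphisms out of any tree (Lemma 2.2.2).

### 2.1. Trees and their morphisms

**Definition 2.1.1.** A *tree* $T$ consists of a finite set of *arcs* with a free involution $a\mapsto a^\dagger$, a finite set of *vertices*, and pairwise disjoint nonempty sets of arcs $\mathrm{nb}(v)$, one for each vertex $v$. We think of $\mathrm{nb}(v)$ as the arcs pointing at $v$. The orbits of the involution are the *edges*, and they form a set $\mathrm{Ed}(T)$. We impose two conditions.

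1. The *incidence graph* is contractible. Its nodes are the vertices and edges, and it has a segment from $v$ to $\{a,a^\dagger\}$ for each $a\in\mathrm{nb}(v)$.
2. The *boundary* $\partial T$, consisting of the arcs which point at no vertex, is nonempty.

A *subtree* is either a single edge, or a nonempty connected set of vertices together with all incident edges. A *corolla* is a tree with one vertex. We write $C_v$ for the corolla at a vertex $v$, and $C_n$ for a corolla with $n\geq1$ edges. A tree is *linear* if all its vertices are bivalent.

**Definition 2.1.2.** A *morphism* $\varphi:R\to T$ consists of a $\dagger$-equivariant map on arcs and a subtree $\varphi(v)\subseteq T$ for each vertex $v$ of $R$. The $\varphi(v)$ must have pairwise disjoint sets of vertices, and $\varphi$ must map $\mathrm{nb}(v)^\dagger$ bijectively onto $\partial\varphi(v)$. A vertex $v$ is *collapsed* if $\varphi(v)$ is an edge. Such a vertex is bivalent.

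**Lemma 2.1.3.** *Let $\varphi:R\to T$ be a morphism. Let $S$ be obtained from $R$ by substituting $\varphi(v)$ for each vertex $v$. Then $S$ is a tree with $\partial S\cong\partial R$, and it maps isomorphically onto a subtree $\varphi(R)$ of $T$. The edges of $R$ with a given image form a chain joined by collapsed vertices.*

*Proof.* Each substitution either replaces a vertex by a tree with the same boundary or erases a bivalent vertex. Both operations preserve trees and their boundaries.

The map of incidence graphs from $S$ to $T$ is injective on vertices, by disjointness, and bijective on the segments at each vertex. It is therefore locally injective. A locally injective map from a connected graph to an acyclic graph is injective. The last assertion follows, since edges of $R$ become identified in $S$ only by erasing vertices. ∎

Thus morphisms carry subtrees to subtrees, and we compose them by $(\psi\varphi)(v)=\psi(\varphi(v))$.

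**Definition 2.1.4.** Let $\Upsilon$ be the resulting category. Let $q:\Upsilon\to\Xi$ be the quotient which identifies two morphisms if they agree on edges and assign the same subtrees to vertices.

**Remark 2.1.5.** Suppose that some $\varphi(v)$ has a vertex. Each edge then contains at most one arc of $\partial\varphi(v)$, so $q(\varphi)$ determines $\varphi$ on the arcs at $v$. This information propagates across collapsed vertices, so $q(\varphi)$ determines $\varphi$. In the remaining case $R$ is linear and $\varphi(R)$ is an edge, and $q(\varphi)$ has exactly two lifts.

In [HRY19], trees carry auxiliary orderings and morphisms are described by edges and subtrees only. Disjointness forces the subtrees at the two ends of an edge, or of a collapsed chain, to lie on opposite sides of its image. Hence every such morphism lifts to $\Upsilon$, and our $\Xi$ is equivalent to theirs.

### 2.2. Active morphisms

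From now on, $\mathbf T$ stands for either $\Upsilon$ or $\Xi$.

**Definition 2.2.1.** A morphism $\varphi:R\to T$ is *active* if $\varphi(R)=T$, and *inert* if it is an isomorphism onto a subtree. Let $j:\mathbf T^{\mathrm{in}}\to\mathbf T$ be the inclusion of the inert morphisms. Let $\mathrm{Act}_{\mathbf T}(R)$ be the groupoid of active morphisms $R\to S$ and isomorphisms under $R$.

**Lemma 2.2.2.** *Let $R$ be a tree.*

1. *The inclusion of $\mathrm{Act}_{\mathbf T}(R)$ into the comma category $R/j$ has a right adjoint.*
2. *The functor $q:\mathrm{Act}_\Upsilon(R)\to\mathrm{Act}_\Xi(R)$ is an equivalence.*
3. *Restriction to corollas gives an equivalence $\mathrm{Act}_{\mathbf T}(R)\simeq\prod_v\mathrm{Act}_{\mathbf T}(C_v)$. In particular, $\mathrm{Act}_{\mathbf T}(\eta)$ is contractible.*

*Proof.* (1) A morphism $\varphi$ factors through an inert morphism exactly when $\varphi(R)$ lies in the image of the latter, and the factorization is then unique. So the right adjoint sends $\varphi$ to $R\to\varphi(R)$.

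(2) On the components where $S$ has a vertex, $q$ is bijective on objects and morphisms by Remark 2.1.5. There is one further component when $R$ is linear, given by $S=\eta$. In $\Upsilon$ there are two morphisms $R\to\eta$, permuted freely by $\mathrm{Aut}(\eta)=C_2$. In $\Xi$ there is one, and $\eta$ is rigid. So this component is contractible on both sides.

(3) By (2) we may work in $\Upsilon$, and the case $R=\eta$ was just treated. Otherwise, substitution defines a functor from the product to $\mathrm{Act}_\Upsilon(R)$. Restricting a substitution to the corollas returns the given pieces, and the other composite is isomorphic to the identity by Lemma 2.1.3. ∎

## 3. Segal presheaves with fixed colours

We compute the free Segal presheaf on a collection of operations. The formula has two uses: it compares $\Xi$ with $\Upsilon$, and it shows that free objects on sets are discrete.

### 3.1. Colours

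Let $\mathbf T_\eta\subseteq\mathbf T$ be the full subcategory of trees without vertices, so that $\Xi_\eta\simeq *$ and $\Upsilon_\eta\simeq BC_2$. Write $X_\eta$ for the restriction of a presheaf $X$ to $\mathbf T_\eta$. This restriction has the fully faithful right adjoint
$$K(C)(T)=\prod_{e\in\mathrm{Ed}(T)}C(e).$$
A *colouring* of $T$ is a point $c\in K(X_\eta)(T)$. We write $X(T)_c$ for the fibre over $c$ of the unit $X\to K(X_\eta)$.

**Definition 3.1.1.** A presheaf $X$ on $\mathbf T$ or on $\mathbf T^{\mathrm{in}}$ is *Segal* if
$$X(T)_c\longrightarrow\prod_vX(C_v)_{c|v}$$
is an equivalence for all $T$ and $c$. Equivalently, $X(T)$ is the limit of $X$ over the poset of edges and corollas of $T$.

A morphism $f:X\to Y$ is *fully faithful* if every $X(T)_c\to Y(T)_{fc}$ is an equivalence. For $p:C\to X_\eta$, put $p^*X:=X\times_{K(X_\eta)}K(C)$.

**Lemma 3.1.2.**

1. *If $X$ is Segal, so is $p^*X$. The converse holds if $p$ is surjective.*
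2. *The functor $X\mapsto X_\eta$ on $\mathrm{Seg}(\mathbf T)$ is a cartesian fibration. Its cartesian morphisms are the fully faithful ones.*
3. *Let $f:X\to Y$ be fully faithful and surjective on colours. Then $g:Y\to Z$ is fully faithful if and only if $gf$ is.*

*Proof.* We have $(p^*X)(T)_c\simeq X(T)_{pc}$, and a surjection on colours induces a surjection on colourings. This gives (1) and (3). For (2), the adjunction yields
$$\mathrm{Map}(Y,p^*X)\simeq\mathrm{Map}(Y,X)\times_{\mathrm{Map}(Y_\eta,X_\eta)}\mathrm{Map}(Y_\eta,C),\tag{3.1}$$
so $p^*X\to X$ is a cartesian lift of $p$. ∎

### 3.2. Free Segal presheaves

**Lemma 3.2.1.** *Evaluation at corollas gives an equivalence*
$$\mathrm{Seg}(\mathbf T^{\mathrm{in}})_C\simeq\prod_{n\geq1}\mathrm{Fun}(B\Sigma_n,\mathrm{An})_{/K(C)(C_n)}.$$

*Proof.* Let $\mathbf T^{\mathrm{el}}\subseteq\mathbf T^{\mathrm{in}}$ be the full subcategory of edges and corollas. The category $\mathbf T^{\mathrm{el}}/T$ is equivalent to the poset of edges and corollas of $T$. Hence the Segal presheaves on $\mathbf T^{\mathrm{in}}$ are exactly the right Kan extensions of presheaves on $\mathbf T^{\mathrm{el}}$.

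In $\mathbf T^{\mathrm{el}}$ the corollas span the groupoid $\coprod_nB\Sigma_n$, and there is no morphism from a corolla to an edge. So an extension of $C$ to $\mathbf T^{\mathrm{el}}$ amounts to a presheaf on this groupoid together with a map to $K(C)$. ∎

The next formula is an instance of the one for extendable algebraic patterns in [CH21].

**Proposition 3.2.2.** *The $\infty$-category $\mathrm{Seg}(\mathbf T)_C$ has sifted colimits, computed pointwise. The restriction $j^*:\mathrm{Seg}(\mathbf T)_C\to\mathrm{Seg}(\mathbf T^{\mathrm{in}})_C$ is monadic, with left adjoint*
$$(j_!X)(R)\simeq\operatorname*{colim}_{(R\to S)\in\mathrm{Act}_{\mathbf T}(R)^{\mathrm{op}}}X(S).\tag{3.2}$$

*Proof.* Sifted $\infty$-categories are weakly contractible, so a pointwise sifted colimit in the fibre still has colours $C$. It is Segal because sifted colimits commute with fibres over a fixed base and with finite products.

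Formula (3.2) for the left Kan extension follows from Lemma 2.2.2(1). It shows that $j_!$ does not change the colours. Let $X$ be Segal, let $\varphi:R\to S$ be active, and let $c$ be a colouring of $R$. By Lemma 2.1.3 and the Segal condition, the fibre of $X(S)\to K(C)(R)$ over $c$ is the product over $v$ of the fibres $X(\varphi(v))_{c|v}$ of $X(\varphi(v))\to K(C)(C_v)$. Lemma 2.2.2(3) now gives
$$(j_!X)(R)_c\simeq\operatorname*{colim}_{(C_v\to S_v)_v}\prod_vX(S_v)_{c|v}\simeq\prod_v(j_!X)(C_v)_{c|v}.$$
Thus $j_!X$ is Segal, and the adjunction restricts to the fibres. Finally, $j^*$ is conservative and preserves sifted colimits, so it is monadic [HA, Theorem 4.7.3.5]. ∎

**Proposition 3.2.3.** *Restriction along $q$ induces an equivalence*
$$\mathrm{Seg}(\Xi)\simeq\mathrm{An}\times_{\mathrm{triv},\ \mathrm{Fun}(BC_2,\mathrm{An})}\mathrm{Seg}(\Upsilon).$$

*Proof.* Both sides are cartesian fibrations over $\mathrm{An}$, and $q^*$ preserves fully faithful morphisms. It suffices to consider the fibres $\mathrm{Seg}(\Xi)_A\to\mathrm{Seg}(\Upsilon)_{\mathrm{triv}A}$.

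By Lemma 3.2.1 and Proposition 3.2.2, these are monadic over the same $\infty$-category, through functors which preserve geometric realizations. The comparison $j_!q^*\to q^*j_!$ of free objects is an equivalence by (3.2) and Lemma 2.2.2(2). Apply [HA, Corollary 4.7.3.16]. ∎

### 3.3. Rectification

Let $C$ be a set. A *cyclic operad with self-dual colours $C$* has sets of operations $O(c_1,\dots,c_n)$ for $n\geq1$, permutation actions, units in $O(c,c)$ fixed by the transposition, and compositions along a pair of entries of the same colour. These satisfy the axioms of [HRY19]. Such operads are the algebras of an algebraic theory whose sorts are the nonempty words in $C$.

The *nerve* $NO$ sends a tree to the set of ways to colour its edges and put compatible operations at its vertices.

**Theorem 3.3.1** ([HRY19, §6]). *The nerve is fully faithful, and its essential image consists of the Segal presheaves of sets on $\Xi$.*

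For $O\in\mathrm{sCyc}_C$, we regard $NO$ as the geometric realization of $[k]\mapsto NO_k$ in $\mathrm{Seg}(\Xi)_C$. Let
$$U:\mathrm{Seg}(\Xi)_C\to\prod_{n\geq1}\ \prod_{c\in C^n}\mathrm{An},\qquad X\mapsto(X(C_n)_c).$$
This functor is conservative and preserves sifted colimits. Its left adjoint $F$ first adds free $\Sigma_n$-actions and then applies $j_!$.

**Lemma 3.3.2.** *If $M$ is a family of sets, then $F(M)$ takes values in sets.*

*Proof.* Write $F(M)=j_!X$. An element of the set $X(S)$ consists of a colouring of $S$ and, at each vertex $v$, a linear order on $\mathrm{nb}(v)$ and an element of $M$ of the resulting sort. By (3.2), it suffices to show that the automorphism group of an active morphism $R\to S$ acts freely on $X(S)$.

If $S=\eta$, the group is trivial. Otherwise an automorphism under $R$ fixes $\partial S$ pointwise. Since $\partial S\neq\emptyset$, it fixes a vertex. If it also fixes an element of $X(S)$, then it preserves the order at every fixed vertex, and so fixes all arcs and vertices adjacent to that vertex. By connectedness it is the identity. ∎

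**Theorem 3.3.3.** *The nerve induces an equivalence $\mathrm{sCyc}_C[W_C^{-1}]\simeq\mathrm{Seg}(\Xi)_C$.*

*Proof.* Let $\mathcal F$ be the category of finitely generated free cyclic operads with colours $C$. By Lemma 3.3.2 and Theorem 3.3.1, $F(M)$ is the nerve of a cyclic operad whenever $M$ is a family of sets. Its universal property identifies that operad with the free one on $M$.

Hence $N:\mathcal F\to\mathrm{Seg}(\Xi)_C$ is fully faithful, and its image consists of the $F(M)$ with $M$ finite. These objects are compact projective, because $U$ preserves sifted colimits. They generate under sifted colimits, by the bar resolution for the monadic functor $U$. By [HTT, Proposition 5.5.8.22], the restricted Yoneda functor
$$\mathrm{Seg}(\Xi)_C\to\mathcal P_\Sigma(\mathcal F)$$
to the product-preserving presheaves is an equivalence.

For $Q\in\mathcal F$ and $O\in\mathrm{sCyc}_C$, projectivity gives $\mathrm{Map}(NQ,NO)\simeq|\mathrm{Hom}(Q,O_\bullet)|$. So the composite $\mathrm{sCyc}_C\to\mathcal P_\Sigma(\mathcal F)$ is the canonical functor from simplicial algebras to homotopy algebras. This functor is a localization at $W_C$ by the rigidification theorem of Badzioch and Bergner [Bad02, Ber06], in the form of [HTT, Corollary 5.5.9.3]. ∎

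A simplicial presheaf on $\Xi$ is *reduced* if its value at $\eta$ is a point. Reduced presheaves have a projective model structure. The model category of *Segal cyclic operads* is its left Bousfield localization whose local objects are the Segal presheaves. The nerve is a right Quillen functor into it [HRY19, §8].

**Corollary 3.3.4.** *This Quillen adjunction is a Quillen equivalence.*

*Proof.* The inclusion of reduced presheaves into all simplicial presheaves is right Quillen for the projective structures. Its left adjoint $X\mapsto X_{\mathrm{red}}$ collapses the image of $X(\eta)\to X(T)$ to a point when $T$ is linear, and changes nothing otherwise. The map $X(\eta)\to X(T)$ is a split monomorphism. So $X\to X_{\mathrm{red}}$ is a weak equivalence whenever $X(\eta)$ is weakly contractible.

Apply this to cofibrant replacements. It shows that the derived inclusion is fully faithful, with image the presheaves whose value at $\eta$ is contractible. The localized model category therefore presents $\mathrm{Seg}(\Xi)_*$. The nerve preserves weak equivalences, and its derived functor is the equivalence of Theorem 3.3.3. ∎

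## 4. Completion

We now work over $\Upsilon$ and prove an analogue of Rezk's completion theorem [Rez01]. The completion is obtained by inserting chains of invertible operations into the edges of a tree and passing to the colimit.

### 4.1. Marked trees

Linear trees with a chosen direction define a functor $\Delta\to\Upsilon$. So every $X\in\mathrm{Seg}(\Upsilon)$ has an underlying Segal anima.

**Definition 4.1.1.** A point of $X(C_2)$ is *invertible* if it is an equivalence in the underlying Segal anima. This does not depend on the direction, since reversing linear trees identifies that Segal anima with its opposite. We call $X$ *complete* if the degeneracy $X(\eta)\to X(C_2)$ is an equivalence onto the invertible points.

**Remark 4.1.2.** In a complete object, paths between colours are the same as invertible operations. So a fully faithful morphism between complete objects is a monomorphism on colours. If it is also surjective on colours, it is an equivalence.

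**Construction 4.1.3.** A *marked tree* is a tree with a chosen set of bivalent vertices. Let $\Upsilon^m$ be the category of marked trees, whose morphisms are those $\varphi$ for which all vertices of $\varphi(v)$ are marked whenever $v$ is marked. There are three functors:

- $\pi:\Upsilon^m\to\Upsilon$ erases the marked vertices;
- $u:\Upsilon^m\to\Upsilon$ forgets the marking;
- $s:\Upsilon\to\Upsilon^m$ assigns the empty marking.

We have $\pi s=\mathrm{id}$, an adjunction $s\dashv u$, and a natural active morphism $u\to\pi$.

For $X\in\mathrm{Seg}(\Upsilon)$, let $X'\subseteq u^*X$ consist of the components in which all marked vertices carry invertible operations. This is a subpresheaf, since identities and composites of invertible operations are invertible. Put
$$\widehat X:=\pi_!X'.$$
Restricting the unit $X'\to\pi^*\widehat X$ along $s$ gives a morphism $X\to\widehat X$.

Choose a direction on each edge of a tree $T$. For $k=(k_e)\in\Delta^{\mathrm{Ed}(T)}$, let $T[k]$ be obtained by inserting $k_e$ marked vertices into $e$. The edges over $e$ then form the ordered set $[k_e]$. A family of monotone maps $[k_e]\to[k'_e]$ determines a unique morphism $T[k]\to T[k']$ over the identity of $T$.

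**Lemma 4.1.4.** *The canonical map*
$$\operatorname*{colim}_{k\in(\Delta^{\mathrm{op}})^{\mathrm{Ed}(T)}}X'(T[k])\longrightarrow\widehat X(T)$$
*is an equivalence.*

*Proof.* The target is a colimit over $(T/\pi)^{\mathrm{op}}$. Fix $\varphi:T\to\pi S$, and let $J$ be the category of pairs consisting of an object $k$ and a lift $T[k]\to S$ of $\varphi$. By [HTT, Theorem 4.1.3.1], it suffices to show that $J$ is weakly contractible.

Let $f$ be an edge of $\pi S$, directed arbitrarily, and let $[n_f]$ be the ordered set of edges of $S$ above it. By Lemma 2.1.3, the edges of $T$ sent to $f$ form a chain $e_1,\dots,e_r$, where $r\geq0$. We may assume that they are directed along $f$, since changing a direction amounts to an automorphism of $\Delta$. A lift of $\varphi$ gives a monotone map
$$[k_{e_1}]\star\cdots\star[k_{e_r}]\longrightarrow[n_f].$$
Conversely, any family of such maps, one for each $f$, gives a unique lift. Each vertex is sent to the subtree cut out by the images of its edges, and monotonicity makes these subtrees disjoint on vertices.

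Thus $J$ is a product over $f$. A factor with $r=0$ is a point. A factor with $r\geq1$ is the category of elements of the $r$-simplicial set
$$(k_1,\dots,k_r)\mapsto\Delta([k_1]\star\cdots\star[k_r],[n_f]).$$
Its diagonal is the $r$-fold edgewise subdivision of $\Delta^{n_f}$, whose realization is homeomorphic to $|\Delta^{n_f}|$ [BHM93, Lemma 1.1]. So every factor is weakly contractible. ∎

### 4.2. The completion theorem

**Theorem 4.2.1.** *Let $X\in\mathrm{Seg}(\Upsilon)$.*

1. *The morphism $X\to\widehat X$ is fully faithful and surjective on colours.*
2. *The presheaf $\widehat X$ is Segal and complete.*
3. *For complete $P$, restriction gives $\mathrm{Map}(\widehat X,P)\simeq\mathrm{Map}(X,P)$.*

*Proof.* (1) The simplicial anima $G_k:=X'(\eta[k])$ is the groupoid core of the underlying Segal anima. By Lemma 4.1.4, $\widehat X(\eta)\simeq|G|$, so $G_0\to\widehat X(\eta)$ is surjective.

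Consider the transformation $X'(T[k])\to\prod_eG_{k_e}$, natural in $k$. A choice of elements $i_e\in[k_e]$ gives a morphism $T\to T[k]$, and hence a map
$$X'(T[k])\longrightarrow X(T)\times_{\prod_eG_0}\prod_eG_{k_e}.$$
Fix a point of $\prod_eG_{k_e}$. By the Segal condition, the fibre of the source is a product of anima of operations at the vertices of $T$, coloured by the adjacent ends of the chains. The fibre of the target is the same product, coloured by the entries $i_e$. The map between them composes with the intervening invertible operations, so it is an equivalence.

By pasting of pullbacks, the transformation is cartesian. Descent in $\mathrm{An}$ [HTT, Theorem 6.1.3.9] and Lemma 4.1.4 then give
$$X(T)\simeq\widehat X(T)\times_{\prod_e|G|}\prod_eG_0.$$
This is full faithfulness.

(2) The Segal condition follows from (1) and Lemma 3.1.2(1). Let $\widehat G_1\subseteq\widehat X(C_2)$ consist of the invertible points. The morphism from the unmarked to the marked $C_2$ lies over the degeneracy $C_2\to\eta$. Therefore $G_1\to\widehat G_1$ factors as $G_1\to|G|\to\widehat G_1$, and we obtain
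$$G_1\longrightarrow|G|\times_{|G|^2}G_0^2\longrightarrow\widehat G_1\times_{|G|^2}G_0^2 .$$
The first map is an equivalence because groupoid objects in $\mathrm{An}$ are effective. The composite is an equivalence by (1). So the second map is an equivalence. Since $G_0^2\to|G|^2$ is surjective, $|G|\to\widehat G_1$ is an equivalence.

(3) For complete $P$, the morphism $u\to\pi$ induces $\pi^*P\simeq P'$. Hence $\mathrm{Map}(\widehat X,P)\simeq\mathrm{Map}(X',P')$. The adjunction $s\dashv u$ gives
$$\mathrm{Map}(X',u^*P)\simeq\mathrm{Map}(s^*X',P)=\mathrm{Map}(X,P).$$
Under this equivalence, $f$ corresponds to the restriction of $u^*f$ to $X'$. That restriction lands in $P'$, since $f$ preserves invertible operations. As $P'\to u^*P$ is a monomorphism, we get $\mathrm{Map}(X',P')\simeq\mathrm{Map}(X,P)$. ∎

We deduce a cyclic version of the description of Segal objects by flags [AF18].

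**Corollary 4.2.2.** *The functor $X\mapsto(\widehat X,\ X_\eta\to\widehat X_\eta)$ is an equivalence from $\mathrm{Seg}(\Upsilon)$ to the $\infty$-category of pairs $(P,p)$, where $P$ is complete and $p:C\to P_\eta$ is a surjection of $C_2$-anima. Its inverse is $(P,p)\mapsto p^*P$.*

*Proof.* The two functors are adjoint by (3.1) and Theorem 4.2.1(3). The unit is an equivalence by Theorem 4.2.1(1). The counit consists of the identity of $C$ and the morphism $\widehat{p^*P}\to P$. The latter is surjective on colours, and it is fully faithful by Lemma 3.1.2(3). By Remark 4.1.2 it is an equivalence. ∎

## 5. Hermitian flags

Theorem B follows by combining the two preceding sections. In §5.2 we use the arguments given for linear trees in [Aka26]: the walking unitary detects univalence, and image factorization yields the unitary completion.

### 5.1. The flagged equivalence

**Theorem 5.1.1.** *There is an equivalence $\mathrm{Seg}(\Xi)\simeq\mathrm{Cyc}^{\mathrm{fl},\dagger}_\infty$. It sends $X$ to*
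$$\bigl(P_X:=\widehat{q^*X},\quad i_X:X_\eta\to\mathrm{Herm}(P_X)\bigr),$$
*where $i_X$ is adjoint to $\mathrm{triv}(X_\eta)\to(P_X)_\eta$.*

*Proof.* By Proposition 3.2.3 and Corollary 4.2.2, $\mathrm{Seg}(\Xi)$ is the $\infty$-category of triples consisting of an anima $A$, a complete $P$, and a surjection $\mathrm{triv}A\to P_\eta$. The adjunction $\mathrm{triv}\dashv(-)^{hC_2}$ turns the last datum into a map $i:A\to\mathrm{Herm}(P)$ with $\epsilon i$ surjective. ∎

In particular,
$$\mathrm{Map}(X,Y)\simeq\mathrm{Map}(X_\eta,Y_\eta)\times_{\mathrm{Map}(X_\eta,\mathrm{Herm}(P_Y))}\mathrm{Map}(P_X,P_Y).\tag{5.1}$$

### 5.2. Unitary completeness

Let $\mathbb 1$ be the presheaf on $\Xi$ represented by $\eta$. It is a point on linear trees and empty on all others, so it is Segal. The *walking unitary* $E$ is its pullback along $\{0,1\}\to*$.

**Definition 5.2.1.** Two colours of $X\in\mathrm{Seg}(\Xi)$ are *unitarily equivalent* if they are the images of $0$ and $1$ under a morphism $E\to X$. We call $X$ *unitarily complete* if it is local for $0:\mathbb 1\to E$.

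**Proposition 5.2.2.** *There is an equivalence*
$$\mathrm{Map}(E,X)\simeq X_\eta\times_{\mathrm{Herm}(P_X)}X_\eta$$
*over $X_\eta\times X_\eta$. Consequently, $X$ is unitarily complete if and only if $(P_X,i_X)$ is univalent.*

*Proof.* The presheaf $q^*\mathbb 1$ is complete, so $P_E\simeq q^*\mathbb 1$ by Corollary 4.2.2. The set $\mathrm{Hom}_\Upsilon(T,\eta)$ is a free transitive $C_2$-set if $T$ is linear, and is empty otherwise. Hence $q^*\mathbb 1$ is the left Kan extension of the terminal presheaf on $\Upsilon_\eta$, and
$$\mathrm{Map}(q^*\mathbb 1,P)\simeq\mathrm{Herm}(P).$$
The first assertion now follows from (5.1).

Thus $X$ is unitarily complete exactly when the first projection of this fibre product is an equivalence. That holds exactly when its section, the diagonal of $i_X$, is an equivalence, which means that $i_X$ is a monomorphism. ∎

Surjections and monomorphisms form a factorization system on $\mathrm{An}$. So replacing $i$ by the inclusion of its image defines a left adjoint
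$$L_u:\mathrm{Seg}(\Xi)\simeq\mathrm{Cyc}^{\mathrm{fl},\dagger}_\infty\longrightarrow\mathrm{Cyc}^{\dagger}_\infty$$
to the inclusion. We call it *unitary completion*.

**Definition 5.2.3.** A morphism $f:X\to Y$ in $\mathrm{Seg}(\Xi)$ belongs to $W$ if it is fully faithful and every colour of $Y$ is unitarily equivalent to the image of a colour of $X$. A morphism of $\mathrm{sCyc}$ belongs to $W$ if its nerve does.

**Proposition 5.2.4.** *We have $f\in W$ if and only if $L_uf$ is an equivalence. Hence $W$ has the two-out-of-three property, and $\mathrm{Seg}(\Xi)[W^{-1}]\simeq\mathrm{Cyc}^\dagger_\infty$.*

*Proof.* By Theorem 4.2.1(1) and Lemma 3.1.2(3), $f$ is fully faithful if and only if $P_X\to P_Y$ is. By Proposition 5.2.2, the condition on colours says that $\mathrm{im}(i_X)\to\mathrm{im}(i_Y)$ is surjective. Both conditions hold if $L_uf$ is an equivalence.

Conversely, assume both. Since $\epsilon i_Y$ is surjective, $P_X\to P_Y$ is surjective on colours. It is therefore an equivalence by Remark 4.1.2, and so is $\mathrm{Herm}(P_X)\to\mathrm{Herm}(P_Y)$. Then $\mathrm{im}(i_X)\to\mathrm{im}(i_Y)$ is a surjective monomorphism, hence an equivalence.

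For the last assertion, a functor with a fully faithful right adjoint is a localization at the morphisms it inverts. ∎

## 6. Varying the colours

It remains to assemble the equivalences of Theorem A over all sets of colours, and to pass from sets of colours to anima.

### 6.1. The global comparison

We use two consequences of Hinich's theorem on localizations of fibrations [Hin16, Proposition 2.1.4].

- (H1) A morphism of cartesian fibrations over a fixed base which is a localization on every fibre is a localization at the union of the fibrewise classes.
- (H2) Let $\mathcal E\to\mathcal B[V^{-1}]$ be a cartesian fibration. Then $\mathcal E\times_{\mathcal B[V^{-1}]}\mathcal B\to\mathcal E$ is a localization at the cartesian lifts of $V$.

The passage through simplicial sets in the next proof is taken from [GH15, Theorem 5.3.17].

**Theorem 6.1.1.** *The functor $L_uN$ induces an equivalence $\mathrm{sCyc}[W^{-1}]\simeq\mathrm{Cyc}^\dagger_\infty$.*

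*Proof.* Put
$$\mathcal S_0:=\mathrm{Seg}(\Xi)\times_{\mathrm{An}}\mathrm{Set},\qquad\mathcal S_\Delta:=\mathrm{Seg}(\Xi)\times_{\mathrm{An}}\mathrm{sSet},$$
and write $W$ also for the preimages of $W$ in these $\infty$-categories. By Proposition 5.2.4, it suffices to show that each functor in
$$\mathrm{sCyc}\xrightarrow{N}\mathcal S_0\longrightarrow\mathcal S_\Delta\longrightarrow\mathrm{Seg}(\Xi)$$
becomes an equivalence after inverting $W$.

Restriction of colours makes $\mathrm{sCyc}\to\mathrm{Set}$ a cartesian fibration, and $N$ preserves cartesian morphisms. By Theorem 3.3.3 and (H1), the first functor is a localization at $\bigcup_CW_C$. This class is contained in $W$.

The second functor is fully faithful. It has a right adjoint, which sends an object over a simplicial set $B$ to its pullback along the inclusion of vertices $B_0\to B$. The counit is fully faithful and surjective on colours, so it lies in $W$. By two-out-of-three, the right adjoint preserves $W$. The adjunction therefore descends to an equivalence of localizations.

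By (H2), the third functor is a localization at the cartesian lifts of weak homotopy equivalences. These also lie in $W$. ∎

### 6.2. Strictly self-dual colours

**Corollary 6.2.1.** *A cyclic $\infty$-operad $P$ is equivalent to $P_{NO}$ for some $O\in\mathrm{sCyc}$ if and only if $\epsilon:\mathrm{Herm}(P)\to P_\eta$ is surjective.*

*Proof.* The condition is necessary because $\epsilon\, i_{NO}$ is surjective. If it holds, choose a set $C$ and a surjection $i:C\to\mathrm{Herm}(P)$. The pair $(P,i)$ is flagged, so by Theorem 5.1.1 it comes from an object of $\mathrm{Seg}(\Xi)_C$. By Theorem 3.3.3, that object is equivalent to a nerve. ∎

**Example 6.2.2.** For a $C_2$-anima $Z$, let $P^Z$ be its left Kan extension along $\Upsilon_\eta\subseteq\Upsilon$. This presheaf is empty on nonlinear trees, and it takes all morphisms between linear trees to equivalences. So it is a cyclic $\infty$-operad with colours $Z$.

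Take $Z=S^n$ with the antipodal action, where $n\geq1$. Every colour is equivalent to its dual. Moreover, the levelwise $(n-1)$-truncation of $P^Z$ is $q^*\mathbb 1$, which comes from the trivial one-coloured cyclic operad.

A homotopy fixed point of $Z$ would give a section of $Z_{hC_2}\simeq\mathbb{RP}^n\to BC_2$. This is impossible, as mod $2$ cohomology in degree $n+1$ shows. Hence $\mathrm{Herm}(P^Z)=\emptyset$, and $P^Z$ has no simplicial model with self-dual colours.
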